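\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Curl}{\mathrm{Curl}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sect}{\mathfrak{D}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[The electromagnetic relative trace formula]{A short proof of the relative trace formula in electromagnetic scattering}
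\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the relative trace formula of Strohmaier and Waters for Maxwell's equations on Lipschitz domains in $\R^3$. The electric field boundary layer operator is a compression of the free Maxwell resolvent. In the energy norm at frequency $|\lambda|$ this compression has a bounded inverse and a trace-class off-diagonal part, uniformly as $\lambda\to0$. This gives the trace formula without low energy expansions, cohomology or boundary regularity. A separate argument continues the determinant across the real axis. We also show that the growth condition on the test functions in the original statement needs a correction, and we determine the critical growth rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the time-harmonic Maxwell equations
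$$
 \curl E=\rmi\lambda H,\qquad \curl H=-\rmi\lambda E
$$
in the presence of several perfect conductors. The conductors are the components $\Omega_1,\dots,\Omega_N$, $N\geq2$, of a bounded open Lipschitz set $\Omega\subset\R^3$. Their closures are disjoint, and $\delta>0$ is the least distance between two of them. The exterior $M=\R^3\setminus\overline\Omega$ is assumed connected, and we put $X=\R^3\setminus\partial\Omega$.

Let $\Phi_\lambda$ denote both the function $e^{\rmi\lambda|x|}/(4\pi|x|)$ and convolution with it. A tangential density $a$ on $\partial\Omega$ generates the field $\curl\curl\Phi_\lambda(a\,\der\sigma)$ on $X$. Its tangential trace, taken from either side, is $\calL_\lambda a$. This defines the electric field boundary layer operator $\calL_\lambda$ on $H^{-\frac12}(\Div,\partial\Omega)$. We write $\calL_{D,\lambda}$ for the direct sum of the corresponding operators of the single obstacles.

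The motivating example is the Casimir energy of the configuration, which is given by
\begin{equation}\label{casimir}
 \frac1{2\pi}\int_0^\infty\log\det\big(\calL_{\rmi\kappa}\calL_{D,\rmi\kappa}^{-1}\big)\,\der\kappa .
\end{equation}
Determinant formulae of this kind come from physics, see for instance \cite{KK,EGJK}. Strohmaier and Waters \cite{SW} identified \eqref{casimir} with the trace of a trace-class operator, as one case of a general trace formula. The scalar Dirichlet case is due to Hanisch, Strohmaier and Waters \cite{HSW}, and Neumann and transmission conditions were treated recently by Hofmann and Strohmaier \cite{HS}. To our knowledge \cite{SW} contains the only earlier proof for Maxwell's equations. Our purpose is to give a simpler one.

\subsection{Statement of main results}
For $0<\theta\leq\frac\pi2$ let $\sect_\theta=\{\lambda\neq0\mid\theta\leq\arg\lambda\leq\pi-\theta\}$. Its boundary $\tilde\Gamma_\theta$ is oriented clockwise: it comes in along $\arg\lambda=\theta$ and goes out along $\arg\lambda=\pi-\theta$. The first theorem contains \cite[Theorem 1.1]{SW} and doubles the decay rate.

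\begin{theorem}\label{thm:xi}
For $\Im\lambda>0$ the operators $\calL_\lambda$ and $\calL_{D,\lambda}$ are invertible on $H^{-\frac12}(\Div,\partial\Omega)$, and $\calL_\lambda\calL_{D,\lambda}^{-1}-1$ is trace-class. Let
$$
 \Xi(\lambda)=\log\det\big(\calL_\lambda\calL_{D,\lambda}^{-1}\big)
$$
be the branch that tends to zero along the positive imaginary axis. Then $\Xi$ extends holomorphically to a neighbourhood of the closed upper half-plane, and $|\Xi(\lambda)|\leq C_{\theta,\delta'}e^{-2\delta'\Im\lambda}$ on $\sect_\theta$ for all $\theta$ and all $0<\delta'<\delta$.
\end{theorem}

Next we recall the test functions of \cite{SW}. For $0<\epsilon\leq\pi$ put $\mathfrak S_\epsilon=\{z\neq0\mid|\arg z|<\epsilon\}$.

\begin{definition}\label{def:class}
A holomorphic function $g$ on $\mathfrak S_\epsilon$ belongs to $\mathcal P_\epsilon$ if it is continuous up to the boundary, is polynomially bounded on $[0,\infty)$, and there is $\alpha>0$ such that $|g(z)|\leq C_\eta|z|^\alpha e^{\eta|z|}$ for every $\eta>0$. If $\epsilon=\pi$, the two sides of the cut are regarded as distinct. We call $f(\lambda)=\lambda^{-2}g(\lambda^2)$ \emph{admissible} if $g\in\mathcal P_\epsilon$ and, for some $0\leq\tau<\delta$,
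\begin{equation}\label{growth}
 |g(z)|\leq Ce^{\tau|\Im\sqrt z|}\qquad\text{on }\partial\mathfrak S_\epsilon .
\end{equation}
\end{definition}

Condition \eqref{growth} is not stated in \cite{SW}. A bound of this kind is used tacitly in the proof there, where $f$ is integrated against quantities of size $e^{-\delta'\Im\lambda}$. It holds automatically if the factor $e^{\eta|z|}$ in the definition of $\mathcal P_\epsilon$ is read as $e^{\eta|\lambda|}$, $z=\lambda^2$, which appears to be the intention. In particular it holds for all powers $g(z)=z^s$ with $\operatorname{Re}s>0$. The condition cannot be omitted: Proposition \ref{prop:sharp} shows that the trace formula is false if any $\tau>\delta$ is allowed.

For a compact set $K$ of measure zero, let $\curl_K$ be the closure in $L^2=L^2(\R^3,\C^3)$ of $\curl$ on $C_0^\infty(\R^3\setminus K,\C^3)$. We consider the non-negative self-adjoint operators
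$$
 A_{\rel,K}=\curl_K^*\curl_K,\qquad A_{\abs,K}=\curl_K\curl_K^* .
$$
For $K=\partial\Omega$, the relative and absolute Laplacians on $X$ are
$$
 -\Delta_\rel=A_{\rel,K}-\grad_{\min}\div_{\max},\qquad -\Delta_\abs=A_{\abs,K}-\grad_{\max}\div_{\min}.
$$
Let $\bullet$ stand for $\rel$ or $\abs$. Since $\curl\grad=0$, the closure of the range of $A_{\bullet,K}$ reduces $-\Delta_\bullet$, and the two operators agree there. Hence $f((-\Delta_\bullet)^{\frac12})\curl\curl\psi=g(A_{\bullet,K})\psi$ for $\psi\in C_0^\infty(X,\C^3)$. The same applies to $K=\partial\Omega_j$ and to the free Laplacian, $K=\emptyset$. The relative operators of \cite{SW} are therefore
\begin{equation}\label{defD}
 D_{\bullet,f}=g(A_{\bullet,\partial\Omega})-\sum_{j=1}^Ng(A_{\bullet,\partial\Omega_j})+(N-1)\,g(A_{\bullet,\emptyset})
 \quad\text{on }C_0^\infty(X,\C^3).
\end{equation}
The main theorem is \cite[Theorem 1.3]{SW}, with \eqref{growth} made explicit.

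\begin{theorem}\label{thm:main}
Let $f$ be admissible. Then $D_{\rel,f}$ and $D_{\abs,f}$ extend to trace-class operators on $L^2$, and for every $0<\theta\leq\frac\epsilon2$
$$
 \tr D_{\rel,f}=\tr D_{\abs,f}=\frac{\rmi}{2\pi}\int_{\tilde\Gamma_\theta}\Xi(\lambda)\frac{\der}{\der\lambda}\big(\lambda^2f(\lambda)\big)\,\der\lambda .
$$
\end{theorem}

For $\theta<\frac\epsilon2$ the integral converges absolutely. For $\theta=\frac\epsilon2$ the function $g$ need not be differentiable on the contour, and the integral is read as an improper Stieltjes integral. The choice $f(\lambda)=\lambda^{-1}$ shows that \eqref{casimir} equals $\frac12\tr D_{\bullet,f}$.

\subsection{Discussion}
The main difficulty in \cite{SW} is at $\lambda=0$, where $\calL_\lambda^{-1}$ has a pole of infinite rank. It is handled there by computing Laurent coefficients and showing that the harmful ones cancel. This requires the magnetic dipole operator, Calder\'on projectors, eigenfunction expansions of the voltage-to-current map, and Hodge theory on Lipschitz domains. The present proof uses none of these. It rests on the following observations.
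\begin{itemize}
\item Measure fields by $\|\curl u\|^2+|\lambda|^2\|u\|^2$ and currents by the dual norm. Then the free Maxwell resolvent is uniformly coercive in each sector. So are its compressions, and $\lambda^{-2}\calL_\lambda$ is one of them.
\item The singular term of the free resolvent is $\lambda^{-2}\nabla\div\Phi_\lambda$. The dual norm of a current $J$ controls $|\lambda|^{-1}\div J$, which absorbs this singularity exactly.
\item The determinant does not change when the surfaces $\partial\Omega_j$ are replaced by the solids $\overline{\Omega_j}$. Interior eigenvalues then play no role in the continuation to the real axis.
\end{itemize}
The first two observations suffice for Theorem \ref{thm:main}, even for arbitrary disjoint compact null sets (Remark \ref{rem:general}). The two further theorems of \cite{SW}, on integral kernels and on the scattering matrix, are not discussed here.

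Several ingredients are borrowed. The passage from a Krein-type formula to the trace of the relative resolvent, and from there to the functional calculus, follows \cite{HSW,SW}. Abstract resolvent formulae of this type are in \cite{Pos}. Coercivity in frequency-dependent energy norms is standard for time-domain boundary integral equations. It goes back to Bamberger and Ha Duong \cite{BH}; for Maxwell's equations see \cite{BBSV,KL}. Densities supported on a general compact set are used for acoustic scattering in \cite{CCC}. Section \ref{sec:cont} adapts the low-frequency rescaling of currents from computational electromagnetics \cite{ZC}, and the sign change on one summand of a Hodge decomposition \cite{BCSch}. Our contribution is to show that the energy norms give trace-norm bounds that are uniform down to zero frequency, and to carry out the continuation on the solid obstacles.

\subsection{Organisation of the paper}
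Section \ref{sec:spaces} introduces the norms, and Section \ref{sec:layer} proves the basic estimates. Section \ref{sec:res} relates the determinant to the resolvents. Section \ref{sec:cont} continues it to the real axis and is needed only for Theorem \ref{thm:xi}. The main theorems are proved in Section \ref{sec:proofs}. The appendix concerns condition \eqref{growth}. No result of \cite{SW} is used in the proofs.

\section{Function spaces and the free resolvent}\label{sec:spaces}

Pairings $\langle\cdot,\cdot\rangle$ extend the $L^2$-inner product and are antilinear in the second argument. A star on a space denotes its antidual, and $\|\cdot\|_1$ is the trace norm. We use the standard properties of traces and Fredholm determinants \cite{Sim}. Unless stated otherwise $\Im\lambda>0$. We write
$$
 \kappa=|\lambda|,\qquad z=\lambda^2,
$$
and a dot denotes $\der/\der z$. The subscript $\lambda$ is often omitted.

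Let $V=H(\curl,\R^3)$, so that $V\subset L^2\subset V^*$. We give $V$ the norm
$$
 \|u\|_+^2=\|\curl u\|_{L^2}^2+\kappa^2\|u\|_{L^2}^2 .
$$
Splitting the unitary Fourier transform into its parts parallel and orthogonal to $\xi$ gives the dual norm
$$
 \|J\|_-^2=\int_{\R^3}\frac{|\hat J(\xi)|^2+\kappa^{-2}|\xi\cdot\hat J(\xi)|^2}{|\xi|^2+\kappa^2}\,\der\xi .
$$
Thus $V^*=\{J\in H^{-1}(\R^3,\C^3)\mid\div J\in H^{-1}(\R^3)\}$. Since $|\xi|^2+\kappa^2\leq(1+\kappa^2)(1+|\xi|^2)$,
\begin{equation}\label{key}
 \|J\|_{H^{-1}}^2+\kappa^{-2}\|\div J\|_{H^{-1}}^2\leq(1+\kappa^2)\|J\|_-^2 .
\end{equation}
Operator norms and trace norms at the point $\lambda$ always refer to these norms with $\kappa=|\lambda|$. Different values of $\kappa$ give equivalent norms, so traces, determinants and holomorphy do not depend on this convention.

The form $q_\lambda(u,v)=\langle\curl u,\curl v\rangle-z\langle u,v\rangle$ satisfies $\Im\big(q_\lambda(u,u)/\lambda\big)=-\kappa^{-2}\Im\lambda\,\|u\|_+^2$. Hence
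\begin{equation}\label{coercive}
 |q_\lambda(u,v)|\leq\|u\|_+\|v\|_+,\qquad|q_\lambda(u,u)|\geq\sin\theta\,\|u\|_+^2\qquad(\lambda\in\sect_\theta).
\end{equation}
For any compact set $K$ let $V_K$ be the closure of $C_0^\infty(\R^3\setminus K,\C^3)$ in $V$. By the Lax--Milgram lemma, for each $F\in V^*$ there is a unique $u=R_KF\in V_K$ with
$$
 q_\lambda(u,v)=\langle F,v\rangle\qquad\text{for all }v\in V_K .
$$
The free resolvent $G=R_\emptyset=(\curl\curl-z)^{-1}:V^*\to V$ is holomorphic, and $\dot G=G^2$. From
\begin{equation}\label{factor}
 (\curl\curl-z)(1+z^{-1}\nabla\div)=-\Delta-z
\end{equation}
we get $G=(1+z^{-1}\nabla\div)\Phi_\lambda$, that is,
\begin{equation}\label{green}
 \langle GJ,I\rangle=\langle\Phi_\lambda J,I\rangle-z^{-1}\langle\Phi_\lambda\div J,\div I\rangle\qquad(J,I\in V^*).
\end{equation}
Apply \eqref{coercive} to $u=GJ$. The first inequality gives $\|J\|_-\leq\|u\|_+$, and $q_\lambda(u,u)=\langle J,u\rangle$. Therefore
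\begin{equation}\label{Gbounds}
 \|G\|\leq\frac1{\sin\theta},\qquad|\langle GJ,J\rangle|\geq\sin\theta\,\|J\|_-^2\qquad(\lambda\in\sect_\theta).
\end{equation}

\section{Layer operators and their estimates}\label{sec:layer}

In this section and the next, $K$ is the union of disjoint compact sets $K_1,\dots,K_N$ whose least mutual distance is $\delta$. Let
$$
 Y=\{J\in V^*\mid\operatorname{supp}J\subset K\},
$$
with the norm $\|\cdot\|_-$ and the inclusion $\iota:Y\to V^*$. This is the annihilator of $V_K$, so $\iota^*:V\to Y^*$ is onto and has kernel $V_K$. Define $Y_j$ and $\iota_j$ from $K_j$ in the same way.

Choose real $\chi_j\in C_0^\infty(\R^3)$ with disjoint supports and $\chi_j=1$ near $K_j$. Then $Y=Y_1\oplus\dots\oplus Y_N$, with projections $J\mapsto\chi_jJ$, and
\begin{equation}\label{local}
 \div(\chi_jJ)=\chi_j\div J\qquad(J\in Y).
\end{equation}
We define operators $Y\to Y^*$ by
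$$
 S=\iota^*G\iota,\qquad S_D=\bigoplus_jS_j\ \text{ with }\ S_j=\iota_j^*G\iota_j,\qquad T=S-S_D .
$$
Thus $S_D$ and $T$ are the diagonal and off-diagonal parts of $S$.

\begin{proposition}\label{prop:est}
The operators $S$ and $S_D$ are invertible, and $T$ is a holomorphic family of trace-class operators. For $\lambda\in\sect_\theta$ and $0<\delta'<\delta$,
$$
 \|S^{-1}\|\leq\frac1{\sin\theta},\qquad\|S_D^{-1}\|\leq\frac N{\sin\theta},\qquad\|T\|_1\leq C_{\theta,\delta'}e^{-\delta'\Im\lambda}.
$$
\end{proposition}

\begin{proof}
By \eqref{Gbounds} and the Lax--Milgram lemma, $S$ and each $S_j$ have an inverse of norm at most $1/\sin\theta$. We have $S_D^{-1}=\sum_je_jS_j^{-1}e_j^*$, where the inclusions $e_j:Y_j\to Y$ are isometric. This gives the second bound.

Fix $\delta''\in(\delta',\delta)$ and choose the $\chi_j$ with supports at least $\delta''$ apart. By \eqref{green} and \eqref{local},
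\begin{equation}\label{T}
 \langle TJ,I\rangle=\langle t_\lambda J,I\rangle-z^{-1}\langle t_\lambda\div J,\div I\rangle,\qquad t_\lambda=\sum_{j\neq k}\chi_k\Phi_\lambda\chi_j .
\end{equation}
The kernel of $t_\lambda$ is smooth, has fixed compact support, and is entire in $\lambda$. For $\Im\lambda\geq0$ its $C^9$-norm is at most $C(1+\kappa)^9e^{-\delta''\Im\lambda}$.

An operator with such a kernel is trace-class from $H^{-1}$ to $H^1$, with trace norm at most a constant times the $C^9$-norm. To see this, expand the kernel in a Fourier series on a large cube in $\R^6$, and multiply by a fixed cut-off function in each of the two variables. The term with index $n\in\mathbb Z^6$ has rank one and norm $O((1+|n|)^{2-9})$ times the $C^9$-norm, which is summable. Thus $t_\lambda$ is an entire trace-class family.

By \eqref{key}, the maps $J\mapsto J$ and $J\mapsto\kappa^{-1}\div J$ from $Y$ to $H^{-1}$ have norm at most $(1+\kappa^2)^{1/2}$. Since $|z|=\kappa^2$, formula \eqref{T} gives
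$$
 \|T\|_1\leq C(1+\kappa^2)\|t_\lambda\|_1\leq C(1+\kappa)^{11}e^{-\delta''\Im\lambda}.
$$
The claim follows because $\kappa\leq\Im\lambda/\sin\theta$.
\end{proof}

To compare $S$ with $\calL_\lambda$ we need the trace theorem for Lipschitz domains \cite{BCS}, \cite[Chapter 5]{KH}. It states that the maps $\gamma_tu=\nu\times u|_{\partial\Omega}$ and $\gamma_Tu=(\gamma_tu)\times\nu$, where $\nu$ is the outer normal, extend to bounded surjections
$$
 \gamma_t:V\to H^{-\frac12}(\Div,\partial\Omega),\qquad\gamma_T:V\to H^{-\frac12}(\Curl,\partial\Omega).
$$
Both have kernel $V_{\partial\Omega}$, and the two target spaces are dual to each other under the $L^2$-pairing.

\begin{lemma}\label{lem:similar}
If $K_j=\partial\Omega_j$, then $\calL_\lambda$ and $\calL_{D,\lambda}$ are invertible, and $\calL_\lambda\calL_{D,\lambda}^{-1}$ is similar to $S_D^{-1}S$.
\end{lemma}

\begin{proof}
By the trace theorem, $\gamma_t=U\iota^*$ and $\gamma_T^*=\iota W$ with isomorphisms $U:Y^*\to H^{-\frac12}(\Div,\partial\Omega)$ and $W:H^{-\frac12}(\Div,\partial\Omega)\to Y$. Both respect the decomposition into components. For $J=\gamma_T^*a=a\,\der\sigma$ we have
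$$
 \curl\curl\Phi_\lambda J=\curl\curl GJ=J+zGJ,
$$
which equals $zGJ$ on $X$. Hence $\calL_\lambda=zUSW$ and $\calL_{D,\lambda}=zUS_DW$. It follows that $\calL_\lambda\calL_{D,\lambda}^{-1}=(US_D)S_D^{-1}S(US_D)^{-1}$.
\end{proof}

\section{Resolvent formulae and the function $\Xi$}\label{sec:res}

\begin{lemma}\label{lem:krein}
We have $R_K=G-G\iota S^{-1}\iota^*G$. If $K$ has measure zero, then on $L^2$
$$
 (A_{\rel,K}-z)^{-1}=R_K,\qquad z(A_{\abs,K}-z)^{-1}=\curl R_K\curl-1 .
$$
Here the right-hand $\curl:L^2\to V^*$ is the adjoint of $\curl:V\to L^2$.
\end{lemma}

\begin{proof}
The field $u=GF-G\iota S^{-1}\iota^*GF$ satisfies $\iota^*u=0$, so $u\in V_K$. Also $(\curl\curl-z)u-F$ lies in $Y$ and so annihilates $V_K$. Thus $u=R_KF$.

The second formula holds because $q_\lambda$ on $V_K$ is the form of $A_{\rel,K}-z$. For the third let $F\in L^2$, $u=R_K\curl F$ and $w=\curl u-F$. Then $\langle w,\curl v\rangle=z\langle u,v\rangle$ for all $v\in V_K$. This means $\curl_K^*w=zu\in V_K$, and hence $A_{\abs,K}w=z(w+F)$.
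\end{proof}

\begin{lemma}\label{lem:xi}
The function $\det(S_D^{-1}S)$ has a unique holomorphic logarithm $\Xi_K$ on the upper half-plane that tends to zero along the imaginary axis. For $\lambda\in\sect_\theta$ with $|\lambda|\geq1$ and $0<\delta'<\delta$ we have $|\Xi_K(\lambda)|\leq C_{\theta,\delta'}e^{-2\delta'\Im\lambda}$.
\end{lemma}

\begin{proof}
Write $S_D^{-1}S=1+Z$ with $Z=S_D^{-1}T$. By Proposition \ref{prop:est} the determinant is holomorphic and has no zeros, and $\|Z\|_1\leq Ce^{-\delta'\Im\lambda}$ on $\sect_\theta$. For large $\lambda\in\sect_\theta$ the required branch is $\sum_{n\geq1}(-1)^{n-1}\tr(Z^n)/n$. The diagonal blocks of $Z$ vanish, so $\tr Z=0$ and the sum is $O(\|Z\|_1^2)$.
\end{proof}

Put
$$
 r=R_K-\sum_jR_{K_j}+(N-1)G:V^*\to V .
$$
We define operators on $L^2$ by $r_\rel=r|_{L^2}$ and $r_\abs=z^{-1}\curl\,r\,\curl$. If $K$ has measure zero, Lemma \ref{lem:krein} shows that these are the relative resolvents:
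\begin{equation}\label{relres}
 r_\bullet=(A_{\bullet,K}-z)^{-1}-\sum_j(A_{\bullet,K_j}-z)^{-1}+(N-1)(A_{\bullet,\emptyset}-z)^{-1}.
\end{equation}

\begin{proposition}\label{prop:trace}
Both $r_\rel$ and $r_\abs$ are holomorphic families of trace-class operators. For $\lambda\in\sect_\theta$ and $0<\delta'<\delta$,
$$
 \|r_\bullet\|_1\leq C_{\theta,\delta'}|\lambda|^{-2}e^{-\delta'\Im\lambda},\qquad\tr r_\bullet=-\dot\Xi_K .
$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:krein}, applied to $K$ and to each $K_j$, gives
$$
 r=-G\iota Q\iota^*G,\qquad Q=S^{-1}-S_D^{-1}=-S_D^{-1}TS^{-1}.
$$
By \eqref{Gbounds} and Proposition \ref{prop:est}, $r:V^*\to V$ is a holomorphic trace-class family with $\|r\|_1\leq Ce^{-\delta'\Im\lambda}$. The inclusions $V\to L^2$ and $L^2\to V^*$ have norm at most $\kappa^{-1}$. The maps $\curl:V\to L^2$ and $\curl:L^2\to V^*$ have norm at most $1$. This proves both trace-norm bounds.

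We have $\iota^*G^2\iota=\dot S$ and $G\curl\curl G=G+zG^2$. By cyclicity of the trace,
$$
 \tr r_\rel=-\tr(Q\dot S),\qquad\tr r_\abs=-z^{-1}\tr(QS)-\tr(Q\dot S).
$$
The operators $QS=-S_D^{-1}T$ and $S_D^{-1}\dot T$ are trace-class with vanishing diagonal blocks, so their traces are zero. In particular $\tr r_\abs=\tr r_\rel$. Finally,
\begin{align*}
 \dot\Xi_K=\tr\big((1+Z)^{-1}\dot Z\big)
 &=\tr\big(S^{-1}\dot T\big)-\tr\big(S^{-1}\dot S_DS_D^{-1}T\big)\\
 &=\tr(Q\dot T)+\tr(Q\dot S_D)=\tr(Q\dot S).\qedhere
\end{align*}
\end{proof}

\section{Continuation to the real axis}\label{sec:cont}

We compare the two choices $K_j=\partial\Omega_j$ and $K_j=\overline{\Omega_j}$.

\begin{lemma}\label{lem:solid}
We have $\Xi_{\partial\Omega}=\Xi_{\overline\Omega}$.
\end{lemma}

\begin{proof}
Let $V^{(j)}$ be the closure of $C_0^\infty(\Omega_j,\C^3)$ in $V$, and let $R^{(j)}$ be the solution operator for $q_\lambda$ on $V^{(j)}$. Then
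$$
 V_{\partial\Omega}=V_{\overline\Omega}\oplus\bigoplus_jV^{(j)},\qquad V_{\partial\Omega_j}=V_{\overline{\Omega_j}}\oplus V^{(j)} .
$$
The summands live on disjoint open sets, so they are orthogonal for $q_\lambda$. Hence $R_{\partial\Omega}=R_{\overline\Omega}+\sum_jR^{(j)}$ and $R_{\partial\Omega_j}=R_{\overline{\Omega_j}}+R^{(j)}$, and $r$ is the same for both choices. By Proposition \ref{prop:trace} the two functions have the same derivative. Both tend to zero along the imaginary axis.
\end{proof}

For the rest of this section $K_j=\overline{\Omega_j}$, and $Y$ carries the fixed norm $(\|J\|_{H^{-1}}^2+\|\div J\|_{H^{-1}}^2)^{1/2}$. We use three standard facts about Lipschitz domains \cite[Chapter 3 and Appendix A]{McL}:
\begin{itemize}
\item there is a bounded extension operator $H^1(\Omega)\to H^1(\R^3)$;
\item the Poincar\'e inequality holds on each $\Omega_j$;
\item a function in $H^1(\R^3)$ that vanishes on $\Omega$ is a limit of functions in $C_0^\infty(M)$.
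\end{itemize}

\begin{lemma}\label{lem:P}
There is a bounded projection $P$ on $Y$ that preserves each $Y_j$ and satisfies $\div PJ=\div J$ and $\|PJ\|_{L^2}\leq C\|\div J\|_{H^{-1}}$. It is compact as a map $Y\to H^{-1}$.
\end{lemma}

\begin{proof}
Let $J\in Y$ and $v\in H^1(\R^3)$. By the facts above, $\langle\div J,v\rangle$ depends only on $v|_\Omega$ and defines a functional on $H^1(\Omega)$ of norm at most $C\|\div J\|_{H^{-1}}$. It vanishes on locally constant functions, since $\langle J,\nabla\chi_j\rangle=0$. So there is $\phi\in H^1(\Omega)$, with uniquely determined gradient, such that
$$
 \langle\nabla\phi,\nabla v\rangle_{L^2(\Omega)}=-\langle\div J,v\rangle\qquad\text{for all }v\in H^1(\R^3).
$$
Let $PJ$ be $\nabla\phi$ extended by zero. Then $PJ\in Y$, $\div PJ=\div J$, and the $L^2$-bound holds. The problem decouples over the components, so $P$ preserves each $Y_j$. Since $PJ$ depends only on $\div J$, we have $P^2=P$. The inclusion $L^2(\Omega)\to H^{-1}(\R^3)$ is compact.
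\end{proof}

For $\lambda\in\C$ put $\Theta_\lambda=1-P+\lambda P$. This operator is invertible for $\lambda\neq0$, and $\div\Theta_\lambda J=\lambda\div J$. Define $B_\lambda:Y\to Y^*$ by
\begin{equation}\label{B}
 \langle B_\lambda J,I\rangle=\langle\Phi_\lambda\Theta_\lambda J,\Theta_{\bar\lambda}I\rangle-\langle\Phi_\lambda\div J,\div I\rangle .
\end{equation}
By \eqref{green} we have $B_\lambda=\Theta_{\bar\lambda}^*S_\lambda\Theta_\lambda$ when $\Im\lambda>0$.

\begin{proposition}\label{prop:B}
The family $B_\lambda$ is entire, and $B_\lambda$ is invertible for $\Im\lambda\geq0$.
\end{proposition}

\begin{proof}
Let $\chi\in C_0^\infty(\R^3)$ equal one near $\overline\Omega$. The multiplier $|\xi|^{-2}$ is locally integrable, so $\chi\Phi_0\chi:H^{-1}\to H^1$ is bounded. The series
$$
 \Phi_\lambda(x)-\Phi_0(x)=\sum_{n\geq1}\frac{(\rmi\lambda)^n|x|^{n-1}}{4\pi\,n!}
$$
is entire with values in $H^2_\loc(\R^3)$. Thus the kernel of $\chi(\Phi_\lambda-\Phi_0)\chi$ is entire with values in $H^2(\R^6)$. Such kernels define Hilbert--Schmidt operators $H^{-1}\to H^1$, because $(1+|\xi|^2)(1+|\eta|^2)\leq(1+|\xi|^2+|\eta|^2)^2$. It follows that $B_\lambda$ is entire. Moreover $B_\lambda-B_0$ is compact, since each of its terms contains either $\Phi_\lambda-\Phi_0$ or the compact map $P:Y\to H^{-1}$.

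At $\lambda=0$ we test with $I=(1-2P)J$. Then $\Theta_0I=(1-P)J$ and $\div I=-\div J$. Since $|\xi|^{-2}\geq(1+|\xi|^2)^{-1}$, Lemma \ref{lem:P} gives
$$
 \langle B_0J,(1-2P)J\rangle\geq\|(1-P)J\|_{H^{-1}}^2+\|\div J\|_{H^{-1}}^2\geq c\|J\|_Y^2 .
$$
As $(1-2P)^2=1$, the Lax--Milgram lemma shows that $B_0$ is invertible. Hence every $B_\lambda$ is Fredholm of index zero. For $\Im\lambda>0$ it is invertible by Proposition \ref{prop:est}.

It remains to prove injectivity for real $\lambda\neq0$. Suppose that $B_\lambda J_0=0$ and put $J=\Theta_\lambda J_0$. Then
\begin{equation}\label{null}
 \langle\Phi_\lambda J,I\rangle-\lambda^{-2}\langle\Phi_\lambda\div J,\div I\rangle=0\qquad\text{for all }I\in Y .
\end{equation}
The field $E=\Phi_\lambda J+\lambda^{-2}\nabla\Phi_\lambda\div J$ lies in $L^2_\loc$, and $(\curl\curl-\lambda^2)E=J$ by \eqref{factor}. Taking $I\in C_0^\infty(\Omega,\C^3)$ in \eqref{null} shows that $E=0$ in $\Omega$.

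Now take $I=J$ and imaginary parts. We use
$$
 \Im\Phi_\lambda(x)=\frac\lambda{16\pi^2}\int_{\mathbb S^2}e^{\rmi\lambda\omega\cdot x}\,\der\omega .
$$
With $b(\omega)=(2\pi)^{3/2}\hat J(\lambda\omega)$ we obtain $\int_{\mathbb S^2}\big(|b|^2-|\omega\cdot b|^2\big)\,\der\omega=0$. Thus $b(\omega)$ is parallel to $\omega$. Expanding $\Phi_\lambda(x-y)$ for large $|x|$ gives
$$
 E(\rho\omega)=\frac{e^{\rmi\lambda\rho}}{4\pi\rho}\big(b-(\omega\cdot b)\omega\big)+O(\rho^{-2})=O(\rho^{-2})\qquad(\rho\to\infty).
$$
The components of $E$ solve the Helmholtz equation in $M$. Rellich's lemma \cite[Lemma 2.12]{CK} states that a solution outside a ball vanishes if its $L^2$-norm over the sphere $|x|=\rho$ tends to zero. So $E=0$ near infinity, and by analyticity $E=0$ in the connected set $M$. Since $\partial\Omega$ has measure zero, $E=0$. Therefore $J=0$ and $J_0=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

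By Lemma \ref{lem:similar}, the function $\Xi$ of the introduction is defined on the upper half-plane and equals $\Xi_{\partial\Omega}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K_j=\partial\Omega_j$ and fix $\delta'\in(\tau,\delta)$. We first extend \eqref{growth} to the whole sector. For large $m$ the function $g(z)(1+z^{1/2})^{-2m}e^{\pm\rmi\tau\sqrt z}$ is bounded on both edges of the sector $0\leq\pm\arg z\leq\epsilon$. It is $O(e^{\eta|z|})$ for every $\eta>0$, and the opening is at most $\pi$. By the Phragm\'en--Lindel\"of principle \cite[\S\S5.61--5.62]{Tit} it is bounded. Together with the bound on $g$ near zero this gives
\begin{equation}\label{gbound}
 |g(z)|\leq C|z|^\alpha(1+|z|)^me^{\tau|\Im\sqrt z|}\qquad\text{on }\overline{\mathfrak S_\epsilon}.
\end{equation}

Suppose first that $\theta<\min(\frac\epsilon2,\frac\pi4)$. The image $\Gamma$ of $\tilde\Gamma_\theta$ under $\lambda\mapsto z$ is the positively oriented boundary of $\mathfrak S_{2\theta}$. The functions $g_n(z)=e^{-z/n}g(z)$ decay exponentially in this sector and are $O(|z|^\alpha)$ at zero. For any self-adjoint $A\geq0$ we have $\|(A-z)^{-1}\|\leq C/|z|$ on $\Gamma$. Cauchy's formula and the spectral theorem give the norm convergent integral
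$$
 g_n(A)=\frac{\rmi}{2\pi}\int_\Gamma g_n(z)(A-z)^{-1}\,\der z .
$$
This also holds on $\ker A$, where both sides vanish. Let $D_n$ be the combination \eqref{defD} formed with $g_n$. By \eqref{relres},
$$
 D_n=\frac{\rmi}{2\pi}\int_\Gamma g_n(z)\,r_\bullet\,\der z .
$$
By Proposition \ref{prop:trace} and \eqref{gbound}, the function $|g(z)|\,\|r_\bullet\|_1$ is integrable on $\Gamma$. It is $O(|z|^{\alpha-1})$ at zero and decays exponentially in $|z|^{1/2}$ at infinity. Since $|g_n|\leq|g|$, dominated convergence gives
$$
 D_n\longrightarrow D:=\frac{\rmi}{2\pi}\int_\Gamma g(z)\,r_\bullet\,\der z\qquad\text{in trace norm}.
$$
A field $\psi\in C_0^\infty(X,\C^3)$ lies in the domain of every power of each operator in \eqref{defD}, and $g$ is polynomially bounded on $[0,\infty)$. So $D_n\psi\to D_{\bullet,f}\psi$ by the spectral theorem. Thus $D$ is the trace-class extension of $D_{\bullet,f}$, and Proposition \ref{prop:trace} yields
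\begin{equation}\label{beforeparts}
 \tr D_{\bullet,f}=-\frac{\rmi}{2\pi}\int_{\tilde\Gamma_\theta}\Xi'(\lambda)\,g(\lambda^2)\,\der\lambda .
\end{equation}

The same proposition gives $|\Xi'(\lambda)|\leq C|\lambda|^{-1}e^{-\delta'\Im\lambda}$ in every sector $\sect_\theta$. By \eqref{gbound} and Cauchy's theorem, \eqref{beforeparts} therefore holds for all $0<\theta\leq\frac\epsilon2$. The bound on $\Xi'$ also shows that $\Xi(\lambda)=O(|\log|\lambda||)$ at zero. With Lemma \ref{lem:xi} it follows that $\Xi(\lambda)g(\lambda^2)$ tends to zero at both ends of each ray. Integration by parts in \eqref{beforeparts} now gives the stated formula. For $\theta<\frac\epsilon2$, absolute convergence follows from \eqref{gbound} and Cauchy's estimate for $g(\lambda^2)$ on discs of radius $c\min(|\lambda|,1)$.
\end{proof}

\begin{rem}\label{rem:general}
The Lipschitz condition entered this proof only through Lemma \ref{lem:similar}. Theorem \ref{thm:main} therefore holds with the $\partial\Omega_j$ in \eqref{defD} replaced by any disjoint compact sets $K_j$ of measure zero, and with $\Xi$ replaced by $\Xi_K$. This includes screens and obstacles with disconnected exterior.
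\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:xi}]
The first assertion follows from Proposition \ref{prop:est} and Lemma \ref{lem:similar}. By Lemma \ref{lem:solid} we may compute $\Xi$ with $K_j=\overline{\Omega_j}$.

Let $B_{D,\lambda}$ be the diagonal part of $B_\lambda$. Its blocks are the operators \eqref{B} of the single obstacles. The exterior of $\Omega_j$ is connected, because it is the union of $M$ and the connected sets $\overline{\Omega_k}$, $k\neq j$, each of which meets $\overline M$. So Proposition \ref{prop:B} applies to each block, and both $B_\lambda$ and $B_{D,\lambda}$ are invertible in an open set containing the closed upper half-plane.

The difference $B_\lambda-B_{D,\lambda}$ is given by \eqref{B} with $t_\lambda$ in place of $\Phi_\lambda$, so it is an entire trace-class family. Hence $\det(B_{D,\lambda}^{-1}B_\lambda)$ is holomorphic and has no zeros in that open set. For $\Im\lambda>0$ we have $B_{D,\lambda}^{-1}B_\lambda=\Theta_\lambda^{-1}S_D^{-1}S\,\Theta_\lambda$, so this determinant equals $e^{\Xi(\lambda)}$. Taking its logarithm on a simply connected neighbourhood of the closed upper half-plane gives the extension of $\Xi$. The decay estimate follows from Lemma \ref{lem:xi} for $|\lambda|\geq1$, and from continuity for $|\lambda|\leq1$.
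\end{proof}

\section{Appendix: the growth condition}

\begin{proposition}\label{prop:sharp}
Let $N=2$ and $g(z)=ze^{-\rmi t\sqrt z}$ with $t>0$. Then $g\in\mathcal P_\epsilon$ for every $\epsilon$, and \eqref{growth} holds for every $\tau>t$. If $t>\delta$ is sufficiently close to $\delta$, then $D_{\rel,f}$ and $D_{\abs,f}$ are unbounded.
\end{proposition}

\begin{proof}
The first assertions follow from $|g(z)|\leq|z|e^{t|\Im\sqrt z|}$. The distances between points of $\Omega_1$ and of $\Omega_2$ fill a non-degenerate interval with infimum $\delta$. So for $t$ as stated there are $x_j\in\Omega_j$ and a unit vector $\omega$ with $x_1-x_2=t\omega$.

Multiplication by the indicator function $1_{\Omega_j}$ commutes with $A_{\bullet,K}$ for $K=\partial\Omega$ and $K=\partial\Omega_j$. For $\psi\in C_0^\infty(\Omega_2,\C^3)$, only the free term of \eqref{defD} therefore survives on $\Omega_1$:
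$$
 1_{\Omega_1}D_{\bullet,f}\psi=1_{\Omega_1}g(A_{\bullet,\emptyset})\psi .
$$
The operator $g(A_{\bullet,\emptyset})$ is the Fourier multiplier $e^{-\rmi t|\xi|}(|\xi|^2-\xi\xi^{\mathsf T})$. Choose $\varphi\in C_0^\infty(\Omega_2)$ with $\varphi(x_2)\neq0$ and a unit vector $v\perp\omega$, and put $\psi_k=e^{\rmi k\omega\cdot x}\varphi\,v$. Substituting $\xi=k\omega+\eta$ and using dominated convergence, we find
$$
 k^{-2}e^{\rmi tk}e^{-\rmi k\omega\cdot x}g(A_{\bullet,\emptyset})\psi_k\longrightarrow\varphi(x-t\omega)\,v\qquad\text{in }L^2\text{ as }k\to\infty .
$$
The limit is continuous and non-zero at $x_1\in\Omega_1$. Hence $\|D_{\bullet,f}\psi_k\|\geq ck^2$ for large $k$, while $\|\psi_k\|$ does not depend on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBSV} J. Ballani, L. Banjai, S. Sauter and A. Veit, \emph{Numerical solution of exterior Maxwell problems by Galerkin BEM and Runge--Kutta convolution quadrature}, Numer. Math. 123 (2013), 643--670.

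\bibitem{BH} A. Bamberger and T. Ha Duong, \emph{Formulation variationnelle espace-temps pour le calcul par potentiel retard\'e de la diffraction d'une onde acoustique (I)}, Math. Methods Appl. Sci. 8 (1986), 405--435.

\bibitem{BCSch} A. Buffa, M. Costabel and C. Schwab, \emph{Boundary element methods for Maxwell's equations on non-smooth domains}, Numer. Math. 92 (2002), 679--710.

\bibitem{BCS} A. Buffa, M. Costabel and D. Sheen, \emph{On traces for $H(\mathrm{curl},\Omega)$ in Lipschitz domains}, J. Math. Anal. Appl. 276 (2002), 845--867.

\bibitem{CCC} A. M. Caetano, S. N. Chandler-Wilde, X. Claeys, A. Gibbs, D. P. Hewett and A. Moiola, \emph{Integral equation methods for acoustic scattering by fractals}, arXiv:2309.02184.

\bibitem{CK} D. Colton and R. Kress, \emph{Inverse acoustic and electromagnetic scattering theory}, 3rd ed., Springer, 2013.

\bibitem{EGJK} T. Emig, N. Graham, R. L. Jaffe and M. Kardar, \emph{Casimir forces between arbitrary compact objects}, Phys. Rev. Lett. 99 (2007), 170403.

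\bibitem{HSW} F. Hanisch, A. Strohmaier and A. Waters, \emph{A relative trace formula for obstacle scattering}, Duke Math. J. 171 (2022); arXiv:2002.07291.

\bibitem{HS} A. Hofmann and A. Strohmaier, \emph{Relative trace formulas for obstacle scattering with Neumann and transmission boundary conditions}, arXiv:2605.21201.

\bibitem{KK} O. Kenneth and I. Klich, \emph{Opposites attract: a theorem about the Casimir force}, Phys. Rev. Lett. 97 (2006), 160401.

\bibitem{KH} A. Kirsch and F. Hettlich, \emph{The mathematical theory of time-harmonic Maxwell's equations}, Springer, 2015.

\bibitem{KL} B. Kov\'acs and C. Lubich, \emph{Stable and convergent fully discrete interior--exterior coupling of Maxwell's equations}, Numer. Math. 137 (2017); arXiv:1605.04086.

\bibitem{McL} W. McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge University Press, 2000.

\bibitem{Pos} A. Posilicano, \emph{A Krein-like formula for singular perturbations of self-adjoint operators and applications}, J. Funct. Anal. 183 (2001), 109--147.

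\bibitem{Sim} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{SW} A. Strohmaier and A. Waters, \emph{The relative trace formula in electromagnetic scattering and boundary layer operators}, Anal. PDE 18 (2025), 361--408. Statements and numbering are quoted from arXiv:2111.15331.

\bibitem{Tit} E. C. Titchmarsh, \emph{The theory of functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{ZC} J.-S. Zhao and W. C. Chew, \emph{Integral equation solution of Maxwell's equations from zero frequency to microwave frequencies}, IEEE Trans. Antennas Propag. 48 (2000), 1635--1645.

\end{thebibliography}

\end{document}
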